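\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cC}{\mathscr C}
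\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\IndH}{\operatorname{Ind}_{\mathrm{Ham}}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Len}{\operatorname{Len}}

\title[Short Proofs for Spiral Minimal Products]
{Spiral Minimal Products via a Winding Identity and Broken Killing Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the five main theorems of Li and Zhang on spiral
minimal products. A single winding identity computes the Jacobian of the
phase map along the contact level and also controls self-intersections
there. The remaining nondegeneracy is read off from a zero of the Beta
function, so no limit of a period integral is needed. For the Morse index,
we cut Killing fields at the turning points of the profile and apply
Hadamard's inequality. This replaces Routh reduction and Sturm theory, and
improves the known bound to
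$\Ind(G_\gamma)\geq\Ind(f_1)+\Ind(f_2)+2m_\gamma-2$.
The embedded special Legendrian products and the projective Delaunay
construction follow from the same tools.
\end{abstract}

\maketitle

\section*{Introduction}

Closed minimal submanifolds of spheres are the links of minimal cones, and
one way to produce new ones is to join two known ones along a curve.
Li and Zhang \cite{LZ26}, continuing \cite{LZ23}, developed the global
theory of such a join in five main theorems. We reprove all five in full,
under the same letters, and improve the index bound in two of them.
No result of their papers is assumed.

Manifolds have no boundary, and a factor may be a point. An immersion
$f:M^k\to\Sp^{2n+1}\subset\CC^{n+1}$ is \emph{$\cC$-totally real} if
$\langle if,df\rangle=0$, and \emph{Legendrian} if moreover $k=n$.

\begin{definition}[Spiral product]
Let $f_j:M_j^{k_j}\to\Sp^{2n_j+1}$, $j=1,2$, be $\cC$-totally real
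immersions, and let $\gamma=(z_1,z_2)$ be an immersed curve in
$\Sp^3\subset\CC^2$. Their \emph{spiral product} is the map
\[
 G_\gamma(t,a,b)=\bigl(z_1(t)f_1(a),\,z_2(t)f_2(b)\bigr)
 \in\Sp^{2n_1+2n_2+3}.
\]
\end{definition}

We use throughout the notation
\[
 x=|z_1|^2,\quad y=|z_2|^2=1-x,\quad p=k_1+1,\quad q=k_2+1,\quad
 W=x^{k_1}y^{k_2},\quad \bar g=Wg_{\Sp^3}.
\]

\begin{thmA}[Minimality]
Suppose that $G_\gamma$ is an immersion. It is minimal if and only if
$f_1$ and $f_2$ are minimal and $\gamma$ is a geodesic of $\bar g$ up to
parametrization.
\end{thmA}

For Legendrian factors and a Legendre curve, the construction is due to
Castro--Li--Urbano \cite{CLU}, and its closing problem was studied by
Haskins--Kapouleas \cite{HK}. Theorem A is proved in \cite{LZ26} from the
full second fundamental form. Zhang gave proofs through the Laplacian in
\cite{Z25} and, in a more general setting, in \cite[Theorem 2.1]{Z26}.
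Our proof is the latter splitting, written in the Maupertuis time
$|\dot\gamma|^2=W$. We claim no new idea at this step. The parameter
removes the first-order term of the Laplacian and makes the later
equations polynomial.

A geodesic of $\bar g$ is called a \emph{profile}. Let
$\theta_j=\arg z_j$, and let $\sigma$ be $\bar g$-arclength. The torus
$\TT^2$ acts isometrically by translating $(\theta_1,\theta_2)$, with
conserved momenta $\mu_j=W|z_j|^2\,d\theta_j/d\sigma$.

\begin{definition}[Cells and closing order]
A profile is \emph{regular oscillatory} if $x$ oscillates periodically
between two values $0<x_-<x_+<1$. A \emph{cell} is one least period of $x$.
If $\theta_j$ increases by $\Theta_j$ over a cell, the \emph{phase map} is
$\Pi=(\Theta_1,\Theta_2)/2\pi$. The profile is \emph{closed} when
$\Pi\in\QQ^2$, and its \emph{closing order} $m_\gamma$ is then the order of
$\Pi$ in $\RR^2/\ZZ^2$.
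\end{definition}

The momenta of the regular oscillatory profiles with
$\mu_1\mu_2\neq0$ fill one \emph{chamber} in each open quadrant.
The parameters of \cite{LZ26} are
$(C_1,C_2)=(\mu_2/\mu_1,\mu_1^{-2})$. They are analytic coordinates on each
chamber, so either pair may be used in the next statement.

\begin{thmB}[Rank of the phase map]
Let $k_1+k_2>0$. On each chamber, $\Pi$ is real analytic and has rank two
on an open dense set. For every $m_0$, the parameters of closed profiles
with $m_\gamma>m_0$ are dense in each chamber.
\end{thmB}

The earlier proof \cite[Section 3 and Appendix A]{LZ26} computes the
Jacobian on the wall $\mu_2=0$. This requires continuing the phase map
across the wall, with a corrected lift when $k_2=0$, and comparing two
singular limits of a period integral. The same scheme is used in
\cite[Section 3.1]{Z26}, and the comparison of limits appears already in
work of Joyce \cite{Joyce}. We stay inside a chamber, on the
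\emph{contact level} $\mu_1+\mu_2=0$. There a winding identity reduces the
Jacobian to the derivative of $\delta=\Theta_1-\Theta_2$.
The Mellin transform of $\delta$ is a product of Beta integrals, and one of
its zeros shows that $\delta$ is not constant. Integral transforms of
period functions are a classical device, going back to Abel.

Below, $\Ind$ is the Morse index of volume in the ambient sphere, and a
closed profile is traversed once.

\begin{thmC}[Morse index]
Let $f_1,f_2$ be compact minimal $\cC$-totally real immersions, and let
$\gamma$ be a closed regular oscillatory profile. Then
\[
 \Ind(G_\gamma)\geq\Ind(f_1)+\Ind(f_2)+2m_\gamma-2 .
\]
If one of the momenta vanishes, $2m_\gamma-2$ may be replaced by
$2m_\gamma-1$.
\end{thmC}

The bounds in \cite[Section 4]{LZ26} are $2m_\gamma-3$ and $2m_\gamma-2$.
They rest on Routh reduction, periodic Sturm theory, and an exact splitting
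of the Hessian. Our proof computes no Jacobi operator. It adapts Courant's
nodal argument, which is familiar for scalar Jacobi fields induced by
rotations (see \cite{RS}), to two commuting Killing fields.

Theorem B and the next theorem now share their analytic input. In
\cite{LZ26} the latter needs a second pair of limits.

\begin{thmD}[Embedded special Legendrians]
Let $f_j:L_j^{k_j}\hookrightarrow\Sp^{2k_j+1}$, $j=1,2$, be compact
connected embedded special Legendrians, with $k_1+k_2>0$. For every
sufficiently large prime $\ell$, some contact profile of closing order
$\ell$ has as its product a special Legendrian embedding
\[
 G_\ell:S^1\times L_1\times L_2\hookrightarrow\Sp^{2k_1+2k_2+3},
 \qquad \Ind(G_\ell)\geq\Ind(f_1)+\Ind(f_2)+2\ell-2 .
\]
The second fundamental forms of the $G_\ell$ are uniformly bounded, and
$\Vol(G_\ell)/\ell$ lies between two positive constants.
\end{thmD}

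Finally, a connected minimal Lagrangian immersion
$\iota_j:L_j\to\CP^{k_j}$ lifts to a minimal Legendrian immersion of a
cover $\widehat L_j$, whose deck group $\mathsf H_j$ is a finite group of
unit scalars. Let $G_\gamma$ be the product of these lifts along a contact
profile with $\mu_1>0$, and let $\iota_\gamma$ be its Hopf projection.
If $\gamma$ is closed, define coprime positive integers $A,N$ by
\[
 \frac{\kappa\delta}{2\pi}=\frac AN,
 \qquad \kappa=\operatorname{lcm}(|\mathsf H_1|,|\mathsf H_2|).
\]
The primitive quotients in the statement are defined in
Section~\ref{s6}, and $\IndH$ is the Hamiltonian index on the domain.

\begin{thmE}[Projective products]
For every regular oscillatory contact profile, $\iota_\gamma$ is a minimal
Lagrangian immersion into $\CP^{k_1+k_2+1}$. It is of Delaunay type, in the
sense that the sizes of its factors vary periodically. Suppose that the
$\iota_j$ are compact embeddings and that $\gamma$ is closed. Then the
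primitive spherical quotient of $G_\gamma$ is embedded, the primitive
projective quotient $\overline\iota_\gamma$ is embedded if and only if
$A=1$, and
\[
 \IndH(\overline\iota_\gamma)\geq\IndH(\iota_1)+\IndH(\iota_2)+2N-2 .
\]
\end{thmE}

For Theorems D and E we keep several ideas of \cite{LZ26}: the finiteness
of incident phases, the choice of profiles near the steady one, the use of
the character $h_1^ph_2^q$ and of the relative phase, and the test
functions for the Hamiltonian index. Their proofs are included.

\section{The Minimality Equation}\label{s1}

This section proves Theorem A. Let $(\,,\,)$ be the Hermitian product and
$g_j$ the metric induced by $f_j$. Since $|f_j|=1$, $\cC$-total reality
says that $(df_j,f_j)=0$. Hence $G=G_\gamma$ induces the metric
$|\dot\gamma|^2dt^2+xg_1+yg_2$, and it is an immersion exactly when $W>0$
along $\gamma$.

From now on we choose $t$ so that $|\dot\gamma|^2=W$. The metric, volume
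element and Laplacian are then
\begin{equation}\label{lap}
 W\,dt^2+xg_1+yg_2,\qquad W\,dt\,dv_{g_1}dv_{g_2},\qquad
 \Delta=\frac{\partial_t^2}{W}+\frac{\Delta_{g_1}}{x}+\frac{\Delta_{g_2}}{y}.
\end{equation}
When $k_j=0$, the terms containing $g_j$, $\mathbf H_{f_j}$ or
$k_j/|z_j|^2$ are omitted. With $\nabla$ the round connection on $\Sp^3$,
put $E=\nabla_{\dot\gamma}\dot\gamma-\frac12\nabla W$. As $W$ is
homogeneous of degree $2(k_1+k_2)$ on $\CC^2$, the components of $E$ are
\begin{equation}\label{newton}
 E_j=\ddot z_j+W\Bigl(k_1+k_2+1-\frac{k_j}{|z_j|^2}\Bigr)z_j .
\end{equation}

\begin{proof}[Proof of Theorem A]
A $k$-dimensional spherical immersion $f$ has mean curvature vector
$\mathbf H_f=\Delta f+kf$ \cite{Tak}. By \eqref{lap} and \eqref{newton},
the $j$-th block of $\mathbf H_G$ is
\[
 W^{-1}E_jf_j+\bar z_j^{-1}\mathbf H_{f_j}.
\]
The two terms are orthogonal, because
$(\Delta f_j,f_j)=\operatorname{div}(df_j,f_j)-|df_j|^2=-k_j$ gives
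$(\mathbf H_{f_j},f_j)=0$. So $G$ is minimal if and only if both factors
are minimal and $E=0$.

The connection of $\bar g$ satisfies
$\bar\nabla_{\dot\gamma}\dot\gamma=E+(\dot W/W)\dot\gamma$, and
differentiating $|\dot\gamma|^2=W$ gives $E\perp\dot\gamma$. Thus $E=0$
exactly when $\gamma$ is a geodesic of $\bar g$ up to parametrization.
\end{proof}

\section{First Integrals and the Winding Identity}\label{s2}

We reduce the profile equation to one variable, and then derive the
identity on which Theorems B, D and E depend.

\subsection{The radial equation}

Since $d\sigma=W\,dt$, the momenta are $\mu_1=x\dot\theta_1$ and
$\mu_2=y\dot\theta_2$. Thus $\bar z_1\dot z_1=\frac12\dot x+i\mu_1$ and
$\bar z_2\dot z_2=-\frac12\dot x+i\mu_2$, and $|\dot\gamma|^2=W$ reads
\begin{equation}\label{radial}
 \dot x^2=4P(x),\qquad P=F-\mu_1^2y-\mu_2^2x,\qquad F=x^py^q .
\end{equation}
A prime on a function of $x$ denotes $d/dx$, with $y=1-x$. Solutions of
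$E=0$ are real analytic, so $\ddot x=2P'(x)$ whenever $x$ is nonconstant.

Conjugating $z_j$ is an isometry of $\bar g$ that reverses the signs of
$\mu_j$ and $\Theta_j$. It therefore suffices to study one quadrant. Set
\[
 \mathcal U=\{(\mu_1,\mu_2):\ \mu_1>0>\mu_2,\ \
 P>0\text{ somewhere in }(0,1)\}.
\]

\begin{lemma}[The chamber]\label{chamber}
The set $\mathcal U$ is open and connected, and it is the chamber in the
quadrant $\mu_1>0>\mu_2$. The duration of a cell and the phase increments
are the real analytic functions
\begin{equation}\label{periods}
 T=\int_{x_-}^{x_+}\frac{dx}{\sqrt P},\qquad
 \Theta_1=\int_{x_-}^{x_+}\frac{\mu_1\,dx}{x\sqrt P},\qquad
 \Theta_2=\int_{x_-}^{x_+}\frac{\mu_2\,dx}{y\sqrt P}.
\end{equation}
\end{lemma}

\begin{proof}
The set $\mathcal U$ is a union of open quarter-ellipses centered at the
origin, one for each $x\in(0,1)$, so it is open and connected.
By \eqref{radial}, a regular oscillatory profile with these signs has
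$\mu\in\mathcal U$.

Conversely, let $\mu\in\mathcal U$. In the variable $r=\log(x/y)$,
\[
 \log\frac{F}{\mu_1^2y+\mu_2^2x}
 =pr-(p+q-1)\log(1+e^r)-\log(\mu_1^2+\mu_2^2e^r)
\]
is strictly concave and tends to $-\infty$ at both ends. Hence $P$ has
exactly two zeros $x_-<x_+$ in $[0,1]$. They are simple and interior, and
$P$ is positive exactly between them. Choose initial data with momenta
$\mu$ and $\dot x^2=4P(x)>0$. The equation $E=0$ conserves
$|\dot\gamma|^2-W$, so its solution is a profile defined on $\RR$.
By \eqref{radial} and $\ddot x=2P'(x)$, the function $x$ oscillates
periodically between $x_-$ and $x_+$, which gives \eqref{periods}.

Write $P=(x-x_-)(x_+-x)R$, where $R>0$ on $[x_-,x_+]$. The simple roots
$x_\pm$ and the polynomial $R$ depend analytically on $\mu$. The
substitution $x=x_-\cos^2\phi+x_+\sin^2\phi$ turns $dx/\sqrt P$ into
$2\,d\phi/\sqrt R$ on the fixed interval $[0,\pi/2]$. This proves
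analyticity.
\end{proof}

\subsection{The winding identity}

For a profile with $\mu\in\mathcal U$, put
\[
 c=\mu_1+\mu_2,\qquad \eta=\mu_1y-\mu_2x,\qquad w=\tfrac12\dot x+i\eta .
\]
Since $\eta>0$, the periodic curve $w$ stays in the upper half-plane, and
$\arg w$ is periodic.

\begin{proposition}[Winding identity]\label{winding}
Along the profile,
\begin{equation}\label{wind}
 \frac d{dt}\bigl(p\theta_1+q\theta_2+\arg w\bigr)
 =(k_1+k_2)c-\eta\Bigl(\log\bigl(1-c^2/W\bigr)\Bigr)'.
\end{equation}
Consequently, locally uniformly on $\mathcal U$,
\begin{equation}\label{transverse}
 p\Theta_1+q\Theta_2=(k_1+k_2)\,cT+O(c^2).
\end{equation}
\end{proposition}

\begin{proof}
We have $\mu_1=\eta+cx$ and $\mu_2=cy-\eta$, so
$\mu_1^2y+\mu_2^2x=\eta^2+c^2xy$. Put $D=F-c^2xy=F(1-c^2/W)$. Then
$P=D-\eta^2$ and $\eta'=-c$, and therefore
\[
 |w|^2=D,\qquad \dot w=P'-ic\dot x=D'-2icw .
\]
The imaginary part of $\dot w/w$ is
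$\frac d{dt}\arg w=-2c-\eta D'/D$. On the other hand,
\[
 p\dot\theta_1+q\dot\theta_2
 =p\Bigl(\frac\eta x+c\Bigr)+q\Bigl(c-\frac\eta y\Bigr)
 =(p+q)c+\eta\frac{F'}F .
\]
The sum of these two equations is \eqref{wind}. Integrate it over a cell.
Its last term is $O(c^2)$, because $x$ stays in a compact subinterval of
$(0,1)$ when $\mu$ stays in a compact subset of $\mathcal U$.
\end{proof}

The contact level in $\mathcal U$ consists of the points
$\mu=(\tau,-\tau)$ with $0<\tau<\tau_*:=\max\sqrt F$. There
$P=F-\tau^2$, $w=\frac12\dot x+i\tau$ and $p\Theta_1+q\Theta_2=0$.
The case $c=0$ of \eqref{wind} is the conservation law underlying
\cite{HK,Joyce}, and the phase-character law of \cite[Section 5]{LZ26}.
We use it in the following form.

\begin{corollary}[Returns on the contact level]\label{return}
Let $\mu=(\tau,-\tau)\in\mathcal U$. Suppose that $z_j(t')=h_jz_j(t)$ for
some $h=(h_1,h_2)\in\TT^2$, and put $\chi(h)=h_1^ph_2^q$. Then
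\[
 |\chi(h)-1|\leq 2\sqrt{\tau_*^2-\tau^2}\big/\tau .
\]
If $\chi(h)=\pm1$, then $t'-t\in T\ZZ$.
\end{corollary}

\begin{proof}
By \eqref{wind}, $z_1^pz_2^qw$ has constant argument. Its modulus is
$F(x)$, and $x(t')=x(t)$. Hence $w(t)=\chi(h)w(t')$. The estimate follows
from $\operatorname{Im}w=\tau$ and
$|\operatorname{Re}w|\leq\sqrt{\tau_*^2-\tau^2}$. If $\chi(h)=\pm1$, the
imaginary parts force $\chi(h)=1$. Then $(x,\dot x)$ takes the same value
at $t$ and $t'$, so $t'-t\in T\ZZ$.
\end{proof}

\section{The Phase Map and Dense Closing}\label{s3}

By \eqref{periods}, the relative phase increment on the contact level is
\[
 \delta(\tau)=\Theta_1-\Theta_2
 =\int_{\{F>\tau^2\}}\frac{\tau\,dx}{xy\sqrt{F-\tau^2}}>0 .
\]
The following lemma is all we need to know about this integral.

\begin{lemma}[Nonconstancy]\label{mellin}
If $k_1+k_2>0$, then $\delta$ is not constant on $(0,\tau_*)$.
\end{lemma}

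\begin{proof}
For $s>0$, exchange the integrations and put $\tau=\sqrt F\sin\phi$:
\begin{align*}
 \int_0^{\tau_*}\tau^{2s-1}\delta(\tau)\,d\tau
 &=\int_0^1\frac{F^s\,dx}{xy}\int_0^{\pi/2}\sin^{2s}\phi\,d\phi\\
 &=\frac{\Gamma(ps)\Gamma(qs)}{\Gamma((p+q)s)}
   \int_0^{\pi/2}\sin^{2s}\phi\,d\phi .
\end{align*}
If $\delta$ were constant, the left side would be $\delta\tau_*^{2s}/2s$.
Both sides would then be meromorphic, and equal, on
$\operatorname{Re}s>-\frac12$. Since $p+q>2$, this half-plane contains
$s=-1/(p+q)$. There $\Gamma(ps)\Gamma(qs)$ is finite and
$\Gamma((p+q)s)$ has a pole, so the right side vanishes. But
$\delta\tau_*^{2s}/2s$ has no zero.
\end{proof}

\begin{proof}[Proof of Theorem B]
Analyticity is Lemma~\ref{chamber}. Use $(\mu_1,c)$ as coordinates on
$\mathcal U$. By \eqref{transverse}, at $(\mu_1,c)=(\tau,0)$,
\[
 \det\frac{\partial(\Theta_1-\Theta_2,\ p\Theta_1+q\Theta_2)}
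          {\partial(\mu_1,c)}
 =\det\begin{pmatrix}
   \dfrac{d\delta}{d\tau}&*\\[6pt] 0&(k_1+k_2)T
  \end{pmatrix}.
\]
By Lemma~\ref{mellin}, this is nonzero for some $\tau$. So the analytic
function $\det D\Pi$ does not vanish identically on the connected set
$\mathcal U$, and it is nonzero on an open dense subset. On that subset
$\Pi$ is an open map. The last assertion follows, since the rational points
of order greater than $m_0$ modulo $\ZZ^2$ are dense in $\RR^2$.
\end{proof}

\section{Broken Killing Fields and the Morse Index}\label{s4}

We first bound the index of the profile, and then add the indices of the
factors. The following observation is the core of Courant's nodal theorem.

\begin{lemma}\label{courant}
Let $Q$ be the quadratic form, on $H^1$, of a self-adjoint operator of
Laplace type on a vector bundle over a closed manifold. If $Q\leq0$ on a
finite-dimensional subspace $\mathcal E$, then
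$\Ind Q\geq\dim\mathcal E-\dim(\mathcal E\cap\ker Q)$. The elements of
$\ker Q$ are smooth.
\end{lemma}

\begin{proof}
Project $\mathcal E$ to the sum of the negative eigenspaces. If $v$
projects to zero, then $Q(v)\geq0$, with equality only for $v\in\ker Q$.
So the kernel of the projection lies in $\mathcal E\cap\ker Q$.
Smoothness is elliptic regularity.
\end{proof}

\subsection{The profile}

Let $\Ind_{\bar g}(\gamma)$ be the index of the second variation $I$ of
$\bar g$-length on periodic normal fields.

\begin{proposition}[Index of a closed profile]\label{profindex}
A closed regular oscillatory profile has
$\Ind_{\bar g}(\gamma)\geq2m_\gamma-2$. If one momentum vanishes, then
$\Ind_{\bar g}(\gamma)\geq2m_\gamma-1$.
\end{proposition}

\begin{proof}
All metric notions in this proof refer to $\bar g$. Parametrize $\gamma$ by
arclength on $[0,\sigma_*]$, with turning points
$0<\sigma_1<\dots<\sigma_{2m_\gamma}<\sigma_*$. At $\sigma_l$ the unit
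tangent $\mathbf t=d\gamma/d\sigma$ is tangent to the $\TT^2$-orbit. It is
therefore the value of a Killing field $K_l$ in the two-dimensional space
spanned by $\partial_{\theta_1}$ and $\partial_{\theta_2}$. At
$\gamma(\sigma_l)$, put
\[
 \nu_l=\bar\nabla_{K_l}K_l=-\tfrac12\operatorname{grad}|K_l|^2 .
\]
This vector is orthogonal to the orbit, because $|K_l|^2$ is
$\TT^2$-invariant. It is nonzero: otherwise the integral curve of $K_l$
through $\gamma(\sigma_l)$ would be a geodesic, hence equal to $\gamma$,
and $x$ would be constant.

Along $\gamma$ the function $\bar g(K_l,\mathbf t)$ is constant, equal to
$1$. So $J_l=K_l-\mathbf t$ is a normal Jacobi field, which vanishes at
$\sigma_l$ and has covariant derivative $\nu_l$ there. For
$\beta\in\RR^{2m_\gamma}$ with $\sum_l\beta_lK_l=0$, define
\[
 V_\beta(\sigma)=\sum_{\sigma_l<\sigma}\beta_lJ_l(\sigma).
\]
This field is continuous and piecewise Jacobi, and its derivative jumps by
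$\beta_l\nu_l$ at $\sigma_l$. It vanishes near $0$. It also vanishes near
$\sigma_*$, where it is the normal part of $\sum_l\beta_lK_l$.
Integration by parts gives
\[
 I(V_\beta,V_\beta)
 =-\sum_l\beta_l\,\bar g\bigl(\nu_l,V_\beta(\sigma_l)\bigr)=0,
\]
since $V_\beta(\sigma_l)$ is tangent to the orbit. If $\beta\neq0$, then
$V_\beta$ has a corner, so it is nonzero and does not lie in $\ker I$.
Lemma~\ref{courant} now yields
\[
 \Ind_{\bar g}(\gamma)\geq2m_\gamma-\dim\operatorname{span}\{K_l\}.
\]
The span has dimension at most two. If one momentum vanishes, then one
phase is constant and the span has dimension one.
\end{proof}

\subsection{Adding the factors}

\begin{proof}[Proof of Theorem C]
Deform $\gamma$, $f_1$ and $f_2$ arbitrarily in their spheres to
$\gamma^\varepsilon$, $f_1^\varepsilon$ and $f_2^\varepsilon$, and let
$G^\varepsilon=(z_1^\varepsilon f_1^\varepsilon,
z_2^\varepsilon f_2^\varepsilon)$. Although the deformed factors need not
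be $\cC$-totally real, we still have
$|\partial_tG^\varepsilon|=|\dot\gamma^\varepsilon|$, and each slice
$t=\mathrm{const}$ has the metric
$|z_1^\varepsilon|^2g_1^\varepsilon+|z_2^\varepsilon|^2g_2^\varepsilon$.
By Hadamard's inequality, the volume of a parallelotope is at most the
length of an edge times the volume of the complementary face. Hence
\begin{equation}\label{hadamard}
 \Vol(G^\varepsilon)\leq
 \Len_{\bar g}(\gamma^\varepsilon)\,
 \Vol(f_1^\varepsilon)\,\Vol(f_2^\varepsilon),
\end{equation}
with equality at $\varepsilon=0$.

Take the initial velocities $(V,\xi_1,\xi_2)\neq0$ in the direct sum of
maximal negative spaces of smooth normal fields for $\gamma$, $f_1$ and
$f_2$. At $\varepsilon=0$, the three positive factors on the right of
\eqref{hadamard} have zero first derivative and nonpositive second
derivative, and at least one second derivative is negative. So
$\Vol(G^\varepsilon)$ has negative second derivative. As $G_\gamma$ is
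closed and minimal, that derivative is the index form evaluated on the
normal part of
\[
 (V_1f_1+z_1\xi_1,\ V_2f_2+z_2\xi_2).
\]
This normal part is linear in $(V,\xi_1,\xi_2)$, and negativity makes the
linear map injective. Therefore
$\Ind(G_\gamma)\geq\Ind_{\bar g}(\gamma)+\Ind(f_1)+\Ind(f_2)$, and
Proposition~\ref{profindex} completes the proof.
\end{proof}

\begin{remark}[Sharpness]
Take both factors to be points of $\Sp^1$. Then $G_\gamma$ is a great
circle in $\Sp^3$, of index $2$, and $m_\gamma=2$. So the constant $-2$
cannot be improved in general.
\end{remark}

\section{Embedded Products on the Contact Level}\label{s5}

We now combine Corollary~\ref{return} and Lemma~\ref{mellin} to select
profiles whose products are embedded.

\subsection{Legendrian phase and incident phases}

For a Legendrian immersion $f:M^d\to\Sp^{2d+1}$, let
\[
 \Phi_f=\det\nolimits_{\CC}\bigl(f,df(e_1),\dots,df(e_d)\bigr)^2\in\Sp^1,
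\]
where $(e_1,\dots,e_d)$ is any orthonormal frame. The immersion is minimal
if and only if $\Phi_f$ is locally constant \cite[Section III.2]{HL}. It is
\emph{special Legendrian}, for a suitable orientation, when $\Phi_f=1$.
Note that $\Phi_{\lambda f}=\lambda^{2(d+1)}\Phi_f$ for $|\lambda|=1$.
So a connected minimal Legendrian $f$ has a scalar multiple that is special
Legendrian, and
\begin{equation}\label{scalar}
 \lambda f=f\circ\varphi\ \text{ for a diffeomorphism }\varphi
 \quad\Longrightarrow\quad \lambda^{d+1}=\pm1 .
\end{equation}
A spiral product satisfies
$\langle iG_\gamma,dG_\gamma\rangle=(\mu_1+\mu_2)\,dt$. By Theorem A, the
product of two minimal Legendrians along a contact profile is therefore
minimal Legendrian.

The next lemma and its proof are those of \cite[Appendix B]{LZ26}.

\begin{lemma}[Incident phases]\label{finite}
If $L$ is a compact embedded minimal $\cC$-totally real submanifold of a
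sphere, then $\mathcal P_L=\{h\in\Sp^1:hL\cap L\neq\varnothing\}$ is
finite.
\end{lemma}

\begin{proof}
Minimal submanifolds of a round sphere are real analytic \cite{Morrey}.
So $Z=\{(h,a)\in\Sp^1\times L:ha\in L\}$ is a compact real analytic set.
Such a set is a finite union of connected analytic submanifolds
\cite[Section 2]{BM}. Along a smooth curve $(e^{i\phi},a)$ in $Z$, both $a$
and $b=e^{i\phi}a$ move in $L$, so
$0=\langle ib,\dot b\rangle=\dot\phi+\langle ia,\dot a\rangle=\dot\phi$.
Thus $h$ is constant on each of the finitely many pieces.
\end{proof}

\subsection{Selection of profiles}

\begin{proof}[Proof of Theorem D]
Identify each $L_j$ with its image, and let
$\mathcal P=\mathcal P_{L_1}\times\mathcal P_{L_2}$, a finite subset of
$\TT^2$. Choose a compact interval $\mathcal I\subset(0,\tau_*)$ of
positive length, so close to $\tau_*$ that
\begin{equation}\label{gap}
 2\sqrt{\tau_*^2-\tau^2}\big/\tau<|\chi(h)-1|
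 \qquad(\tau\in\mathcal I,\ h\in\mathcal P,\ \chi(h)\neq1).
\end{equation}
Since $\delta$ is analytic and nonconstant, $\delta(\mathcal I)$ is an
interval of positive length. Let $\ell>p$ be a prime so large that
$\mathcal P$ has no element of order $\ell$, and that $\delta(\mathcal I)$
contains two consecutive multiples of $2\pi(p+q)/\ell$. Then some
$\tau\in\mathcal I$ has $\delta(\tau)=2\pi(p+q)n/\ell$ with $n$ an integer
not divisible by $\ell$. As $p\Theta_1+q\Theta_2=0$, we get
$\Pi=(qn,-pn)/\ell$. So the corresponding profile $\gamma$ has closing
order $\ell$, and $u=(e^{i\Theta_1},e^{i\Theta_2})$ has order $\ell$ in
$\TT^2$.

Suppose that $G_\gamma(t',a',b')=G_\gamma(t,a,b)$. Then
$z_j(t')=h_jz_j(t)$ with $h\in\TT^2$, $h_1a'=a$ and $h_2b'=b$. In
particular $h\in\mathcal P$. Corollary~\ref{return} and \eqref{gap} give
$\chi(h)=1$, hence $t'=t+rT$ for some integer $r$, and $h=u^r$. The order
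of $h$ is $1$ or $\ell$, and $\ell$ has been excluded. So $h=1$,
$\ell\mid r$ and $(a',b')=(a,b)$. Thus $G_\gamma$ embeds
$(\RR/\ell T\ZZ)\times L_1\times L_2$. Multiplying $\gamma$ by a unit
scalar makes this embedding special Legendrian, and we call it $G_\ell$.
Its index bound is Theorem C.

For $\tau\in\mathcal I$, let $\gamma_\tau$ be the contact profile starting
at $(\sqrt{x_-},\sqrt{1-x_-})$. It depends smoothly on $\tau$. Each of the
$\ell$ cells of $G_\ell$ is congruent to $G_{\gamma_\tau}$ on
$[0,T(\tau)]\times L_1\times L_2$, for some $\tau\in\mathcal I$. These
immersions form a compact smooth family. Their second fundamental forms are
therefore uniformly bounded, and their volumes lie between two positive
constants.
\end{proof}

\section{Hopf Projection and Delaunay-Type Lagrangians}\label{s6}

This section proves Theorem E. The Fubini--Study metric has holomorphic
sectional curvature $4$.

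\subsection{Lifts and primitive quotients}

A Legendrian immersion is minimal if and only if its Hopf projection is a
minimal Lagrangian immersion \cite{Reck,CLU}. Let $\iota:L\to\CP^d$ be a
connected minimal Lagrangian immersion. The Hopf connection is flat over
$L$. A horizontal leaf $\widehat L$ of the pulled-back circle bundle covers
$L$, with deck group the holonomy group $\mathsf H\subset\Sp^1$, and it
maps to $\Sp^{2d+1}$ as a connected minimal Legendrian. By \eqref{scalar},
$h^{d+1}=\pm1$ for all $h\in\mathsf H$, so $\mathsf H$ is finite. If
$\iota$ is a compact embedding, then $\widehat L$ is a compact submanifold
of the sphere that meets each Hopf fiber over $L$ in exactly one
$\mathsf H$-orbit.

The product of two such lifts along a contact profile is minimal
Legendrian, and its metric \eqref{lap} is periodic in $t$. This proves the
first assertion of Theorem E.

Assume from now on that the $\iota_j$ are compact embeddings and that
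$\gamma$ is closed. Put $u_j=e^{i\Theta_j}$ and
$Y=\RR\times\widehat L_1\times\widehat L_2$. The group
\[
 \mathcal G=\{(r,h_1,h_2)\in\ZZ\times\mathsf H_1\times\mathsf H_2:\
 u_1^rh_1=u_2^rh_2\}
\]
acts freely and properly on $Y$ by $(t,a,b)\mapsto(t+rT,h_1a,h_2b)$.
Such an element multiplies $G_\gamma$ by the scalar $u_1^rh_1$. Let
$\mathcal G_0$ be the subgroup on which this multiplier is $1$. It contains
$(m_\gamma,1,1)$, so $X_\gamma=Y/\mathcal G_0$ is compact. The map induced
on $X_\gamma$ is the \emph{primitive spherical quotient}. Once it is known
to be an embedding, the unit scalars preserving its image act on
$X_\gamma$. Their quotient $\mathcal X_\gamma$ is the domain of the
\emph{primitive projective quotient} $\overline\iota_\gamma$. These are
the quotients of \cite[Section 6]{LZ26}.

\begin{proposition}[Embeddedness]\label{embed}
The primitive spherical quotient is an embedding, and
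$\mathcal X_\gamma=Y/\mathcal G$. The map $\overline\iota_\gamma$ is an
embedding if and only if $A=1$.
\end{proposition}

\begin{proof}
For $|\lambda|=1$, the equation
$G_\gamma(t',a',b')=\lambda G_\gamma(t,a,b)$ holds exactly when there are
$h_j\in\mathsf H_j$ with
\begin{equation}\label{incidence}
 a'=h_1a,\qquad b'=h_2b,\qquad h_jz_j(t')=\lambda z_j(t)\quad(j=1,2).
\end{equation}
If $t'-t\in T\ZZ$, the two points then differ by an element of $\mathcal G$
with multiplier $\lambda$. This happens whenever $\lambda^{p+q}=\pm1$, by
Corollary~\ref{return}, because
$\chi(\lambda/h_1,\lambda/h_2)=\pm\lambda^{p+q}$. Taking $\lambda=1$ shows
that $X_\gamma$ is embedded. Every scalar preserving its image satisfies
$\lambda^{p+q}=\pm1$ by \eqref{scalar}, and so comes from $\mathcal G$.
Hence $\mathcal X_\gamma=Y/\mathcal G$.

Let $\psi=\theta_1-\theta_2$. The ratios $h_2/h_1$ are exactly the
$\kappa$-th roots of unity. By \eqref{incidence}, $\overline\iota_\gamma$
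has a double point if and only if there are $t,t'$ with
\[
 x(t')=x(t),\qquad t'-t\notin T\ZZ,\qquad
 \psi(t')-\psi(t)\in\tfrac{2\pi}\kappa\ZZ .
\]
Place $t=0$ at a turning point, and add a constant to $\psi$ so that
$\psi(0)=0$. Then $x$ is even, while $\psi$ is odd and strictly increasing,
with $\psi(t+T)=\psi(t)+\delta$. The first two conditions say that
$t'=rT-t$ with $r\in\ZZ$ and $2t\notin T\ZZ$. Over these pairs,
$\psi(t')-\psi(t)=r\delta-2\psi(t)$ ranges over exactly
$\RR\setminus\delta\ZZ$. So there is no double point if and only if
$2\pi/\kappa\in\delta\ZZ$. This means $N/A\in\ZZ$, that is, $A=1$.
\end{proof}

\subsection{The Hamiltonian index}

By Oh's formula \cite{Oh}, the Hamiltonian index of a compact connected
minimal Lagrangian immersion into $\CP^d$ is the number of eigenvalues of
$-\Delta$ in $(0,2(d+1))$, counted with multiplicity.

\begin{proof}[End of the proof of Theorem E]
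An integer $r$ occurs in $\mathcal G$ exactly when $e^{ir\delta}$ is a
$\kappa$-th root of unity, that is, when $N\mid r$. So $\mathcal X_\gamma$
is a finite Riemannian cover of $(\RR/NT\ZZ)\times L_1\times L_2$ with the
metric \eqref{lap}, and we pull functions back from this product.
Let $Q$ be the quadratic form of $\mathcal L=-\Delta-2(p+q)$ on
$\mathcal X_\gamma$. Counting the constants gives
$\Ind Q=\IndH(\overline\iota_\gamma)+1$.

Since $\ddot x=2F'=2W(py-qx)$, formula \eqref{lap} gives
$\mathcal Lx=-2p$ and $\mathcal Ly=-2q$. If
$-\Delta_{g_j}\phi_j=\Lambda_j\phi_j$ on $L_j$, it follows that
\begin{equation}\label{sectors}
 \mathcal L(x\phi_1)=(\Lambda_1-2p)\phi_1,\qquad
 \mathcal L(y\phi_2)=(\Lambda_2-2q)\phi_2,\qquad
 \mathcal L(qx-py)=0 .
\end{equation}
Let $\phi_1$ and $\phi_2$ run through orthonormal bases of eigenfunctions
with $0<\Lambda_1<2p$ and $0<\Lambda_2<2q$. They have mean zero. By
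\eqref{sectors} and Fubini's theorem, the functions $x\phi_1$ and $y\phi_2$
are $Q$-negative, pairwise $Q$-orthogonal, and $Q$-orthogonal to all
functions of $t$. Their number is $\IndH(\iota_1)+\IndH(\iota_2)$.

The function $v=qx-py$ vanishes exactly where $F(x)=\tau_*^2$, so it has
$2N$ zeros on $\RR/NT\ZZ$, all simple. Restrict $v$ to each of its $2N$
nodal intervals and extend by zero. Since $\mathcal Lv=0$, the form $Q$
vanishes on the span of these pieces.

Let $\mathcal E$ be spanned by all the functions listed. Then $Q\leq0$ on
$\mathcal E$. An element of $\mathcal E\cap\ker Q$ is a smooth combination
of the nodal pieces, hence a multiple of $v$. Lemma~\ref{courant} gives
\[
 \IndH(\overline\iota_\gamma)+1=\Ind Q
 \geq\IndH(\iota_1)+\IndH(\iota_2)+2N-1 . \qedhere
\]
\end{proof}

\end{document}
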